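# Distribution-free coverage and sharp scale asymptotics for Gaussian process interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karvonen, Wynne, Tronarp, Oates and Särkkä studied Gaussian process interpolation of a deterministic function, using a Sobolev kernel whose scale is estimated by maximum likelihood. For special classes of functions they determined the order of the estimate up to logarithms and bounded the overconfidence of the model by about $N^{1/2}$. We show that, on average over the prediction point, this factor can be replaced by a constant. For every Sobolev kernel, every measurable function and every i.i.d. design, the interval of $t$ estimated standard deviations fails with probability at most $C(t^{-2}+N^{-1})$. This follows from a leave-one-out inequality that holds, and is sharp up to a constant, for every finite point set. For quasi-uniform designs we find the exact order of the scale estimate, characterise when it follows a power law, and prove asymptotic honesty in mean square.

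## 1. Setting and previous results

Fix $\alpha>d/2$ and put $\nu=\alpha-d/2$. On $H^\alpha=H^\alpha(\mathbb R^d)$ use the norm $\|v\|^2=\|v\|_{L^2}^2+[v]^2$. Here $[v]=\|\nabla^\alpha v\|_{L^2}$ for integer $\alpha$, and otherwise
$$[v]^2=\iint\frac{|\nabla^{\lfloor\alpha\rfloor}v(x)-\nabla^{\lfloor\alpha\rfloor}v(y)|^2}{|x-y|^{d+2(\alpha-\lfloor\alpha\rfloor)}}\,dx\,dy .$$
For $\Omega\subset\mathbb R^d$, let $H^\tau(\Omega)$ be the space of restrictions to $\Omega$, with quotient norm $\|\cdot\|_\tau$.

Throughout, $K$ is a *Sobolev kernel* on $\Omega$: its reproducing kernel Hilbert space (RKHS) is $H^\alpha(\Omega)$, and
$$c_1\|g\|_\alpha\le\|g\|_K\le c_2\|g\|_\alpha .$$
The Matérn kernel of smoothness $\nu$ is an example.

Given the values $f_X$ of $f$ on a finite set $X\subset\Omega$, the conditional mean, conditional variance and maximum likelihood scale are
$$s_X(x)=k_X(x)^\top K_X^{-1}f_X,\qquad P_X(x)=K(x,x)-k_X(x)^\top K_X^{-1}k_X(x),\qquad \sigma_X^2=\frac{\|s_X\|_K^2}{|X|},$$
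where $K_X$ is the kernel matrix and $k_X(x)=(K(x,y))_{y\in X}$. The function $s_X$ is the interpolant of minimal RKHS norm.

The *credible interval* $I_t(x;X)$ is the closed interval with endpoints $s_X(x)\pm t\sigma_XP_X(x)^{1/2}$. The *standard score* at $x\notin X$ is
$$Z_X(x)=\frac{|f(x)-s_X(x)|}{\sigma_XP_X(x)^{1/2}} .$$
For designs $X_N$ of $N$ points we write $s_N,P_N,\sigma_N,Z_N$. The designs are *quasi-uniform* if their fill distance and separation radius are both $\asymp N^{-1/d}$.

**The results of [1].** Let $\Omega$ be a bounded Lipschitz domain, let the designs be quasi-uniform, and let $\beta\le\alpha$ with $\lfloor\beta\rfloor>d/2$. Assume:

> $(\mathrm S_\beta)$ The function $f$ has an extension $f_0\in L^2(\mathbb R^d)$, supported in the interior of $\Omega$, with $|\hat f_0(\xi)|\asymp|\xi|^{-\beta-d/2}$ for large $|\xi|$.

Theorem 4.9 of [1] gives
$$N^{(\alpha-\beta)/d-1/2}(\log N)^{(1-\alpha/\beta)/2}\lesssim\sigma_N\lesssim N^{(\alpha-\beta)/d-1/2}(\log N)^{1/2}.$$
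Theorem 4.10 there bounds the standard scores by $N^{1/2}(\log N)^{\alpha/(2\beta)}$, and Theorem 3.2 gives $N^{1/2}$ for $f$ in the RKHS. The authors leave open whether the model is *honest*, meaning that its scores are of order one, for any meaningful class of functions.

**Later work.**

- Wang [2] showed that $L^p$ norms of the score can be unbounded over the unit ball of the RKHS, and noted that the coverage rate itself is hard to analyse.
- Karvonen [3] estimated the smoothness of compactly supported self-similar functions, a class wider than $(\mathrm S_\beta)$.
- Avesani, Ling, Marchetti and Wenzel [4] proved a converse with a loss. For nested quasi-uniform designs, $\sigma_N\lesssim N^{(\alpha-\beta)/d-1/2}$ implies $f\in H^{\beta-\varepsilon}(\Omega)$ for every $\varepsilon>0$.
- Karvonen and Bachoc [5] obtained the correct order of the presumed error *in expectation*, when $f$ is itself a Gaussian process no smoother than the model and the design is quasi-uniform.
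- Naslidnyk, Kanagawa, Karvonen and Mahsereci [6] compared maximum likelihood with cross-validation for the Brownian motion kernel.
- Distribution-free coverage is available after recalibrating the intervals by conformal prediction [7, 8].

I know of no earlier distribution-free guarantee for the maximum likelihood intervals themselves.

## 2. New results

In Theorems 1 and 2, $\Omega$ is an arbitrary subset of $\mathbb R^d$ and $C$ depends only on $d$, $\alpha$ and $c_2/c_1$. For Matérn kernels, a linear change of variables shows that $C$ can be chosen independently of the length-scales.

**Theorem 1 (coverage).** Let $N\ge1$ and $t>0$.

(a) For every set $X\subset\Omega$ of $N+1$ points and every function $f$,
$$\#\{x\in X: f(x)\notin I_t(x;X\setminus\{x\})\}\le C\,(1+N/t^2).$$

(b) For every such $X$, some $f$ makes this count at least $C^{-1}\min\{N+1,\,1+N/t^2\}$.

(c) Let $Y_1,\dots,Y_{N+1}$ be exchangeable random points of $\Omega$, for example i.i.d. with any distribution. For every Borel function $f$,
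$$\mathbb P\big(f(Y_{N+1})\notin I_t(Y_{N+1};\{Y_1,\dots,Y_N\})\big)\le C\Big(\frac1{t^2}+\frac1N\Big).$$

Thus the fixed multiplier $t=(2C/a)^{1/2}$ gives coverage at least $1-a$ for all functions and all design distributions, once $N\ge2C/a$. The pointwise guarantee in [1, Remark 3.3] needs a multiplier of order $N^{1/2}$ and a function in the RKHS.

**Theorem 2 (cross-validation).** If $\nu\notin\mathbb N$, then $K_X^{-1}\preceq C\operatorname{diag}(K_X^{-1})$ for every finite $X\subset\Omega$. Equivalently, for every $f$,
$$\sigma_{\mathrm{CV}}^2:=\frac1{|X|}\sum_{x\in X}\frac{(f(x)-s_{X\setminus\{x\}}(x))^2}{P_{X\setminus\{x\}}(x)}\le C\sigma_X^2 .$$
If $\nu\in\mathbb N$, both statements hold with $C(1+\log|X|)$ in place of $C$.

Now return to the setting of [1]. Let $\Omega$ be a bounded Lipschitz domain or its closure, and let $(X_N)$ be quasi-uniform, not necessarily nested. Let $0\ne f\in H^{\gamma_0}(\Omega)$ for some $\gamma_0>d/2$. Define
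$$\omega(r)=\inf_{g\in H^\alpha(\Omega)}\big(\|f-g\|_0+r^\alpha\|g\|_\alpha\big),\qquad 0<r\le1 .$$
This is Peetre's $K$-functional. For $0<\beta<\alpha$, the bound $\omega(r)\lesssim r^\beta$ characterises the Besov space $B^\beta_{2,\infty}(\Omega)$.

For $d/2<\gamma\le\alpha$, consider the following analogue of the polished-tail condition of [9]:
$$(\mathrm R_\gamma)\qquad \omega(\lambda r)\lesssim\lambda^\gamma\omega(r)\quad\text{uniformly in }0<\lambda,r\le1 .$$

**Theorem 3 (quasi-uniform designs).** The following hold as $N\to\infty$.

(a) Under $(\mathrm R_\gamma)$, $\ \sigma_N\asymp N^{\alpha/d-1/2}\,\omega(N^{-1/d})$.

(b) For $d/2<\beta\le\alpha$, we have $\sigma_N\asymp N^{(\alpha-\beta)/d-1/2}$ **if and only if** $\omega(r)\asymp r^\beta$.

(c) Under $(\mathrm R_\gamma)$, $\|Z_N\|_{L^1(\Omega)}\lesssim1$. If $\gamma>1$, which is automatic for $d\ge2$, then $\|Z_N\|_{L^2(\Omega)}\lesssim1$.

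(d) If $\omega(r)\asymp r^\beta$ with $d/2<\beta<\alpha$, then $\|Z_N\|_{L^2(\Omega)}\gtrsim1$.

**Corollary 4.** Assume $(\mathrm S_\beta)$ with $d/2<\beta\le\alpha$. Then $\|Z_N\|_{L^1}\lesssim1$ and
$$\sigma_N\asymp\begin{cases}N^{(\alpha-\beta)/d-1/2},&\beta<\alpha,\\ N^{-1/2}(\log N)^{1/2},&\beta=\alpha.\end{cases}$$
If also $1<\beta<\alpha$, the model is honest in mean square: $\|Z_N\|_{L^2}\asymp1$. On the other hand, for each $\beta\in(d/2,\alpha)$ some $f$ satisfying $(\mathrm S_\beta)$ has $\sup_xZ_N(x)\gtrsim N^{1/2}$.

The last statement shows that the average over $x$ cannot be replaced by a supremum.

**Limitations.** The constant $C$ produced by the proof is large, and I do not claim that nominal levels such as 95% at $t=1.96$ are attained. As in [1], only the scale is estimated. I do not know whether the logarithm in Theorem 2 is necessary.

## 3. Localising cardinal functions

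In this section all constants depend only on $d$ and $\alpha$.

Fix a finite set $X\subset\mathbb R^d$. A *cardinal function* for $x\in X$ is a function in $H^\alpha$ equal to $1$ at $x$ and to $0$ on $X\setminus\{x\}$. Let $\Lambda_x$ be the least norm of such a function. A cardinal function is *$A$-efficient* if its norm is at most $A\Lambda_x$.

**Proposition 5.** Assume that $d$ is even if $\nu\in\mathbb N$. Every $S\subset X$ has a subset $S'$ with $|S'|\ge c|S|$, and cardinal functions $v_x$ for $x\in S'$, such that
$$\Big\|\sum_{x\in S'}a_xv_x\Big\|^2\le C\sum_{x\in S'}a_x^2\Lambda_x^2\qquad\text{for all real }a_x .$$
If $\nu\notin\mathbb N$, one can take $S'=S$.

Suppose each point of $\mathbb R^d$ lies in the supports of at most $M$ of the functions $g_i$. Then
$$\Big\|\sum g_i\Big\|^2\le2M\sum\|g_i\|^2. \tag{1}$$
Indeed, at most $2M$ terms are nonzero in each integrand defining the norm, so Cauchy–Schwarz applies.

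It therefore suffices to find efficient cardinal functions whose supports have bounded overlap. A narrow bump need not be efficient when the points cluster. Instead we cancel Taylor polynomials between different cardinal functions before cutting them off. This use of the finite dimension of jet spaces is in the spirit of the finiteness principles of Whitney extension theory [10].

### 3.1. Two lemmas

**Lemma 6 (exchange).** Let $V\subset H^\alpha$ be a subspace of codimension at most $D$. Let $x_0,\dots,x_D\in X$ and $\psi_0,\dots,\psi_D\in C_c^\infty$ satisfy
$$\psi_j(x_l)=\delta_{jl},\qquad \|\psi_jv\|\le C_0\|v\|\quad\text{for all }v\in V .$$
Then some $x_j$ has a $(D+1)C_0$-efficient cardinal function supported in $\operatorname{supp}\psi_j$.

*Proof.* Let $w_l$ be the cardinal function of least norm for $x_l$. Some nontrivial combination $v=\sum_la_lw_l$ lies in $V$. Choose $j$ maximising $|a_j|\Lambda_{x_j}$, and normalise so that $a_j=1$. Then $\|v\|\le(D+1)\Lambda_{x_j}$.

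The product $\psi_jv$ equals $1$ at $x_j$. It vanishes at the other $x_l$ because $\psi_j$ does, and on the rest of $X$ because $v$ does. ∎

Call $x_1,\dots,x_L$ a *chain with centre $z$* if the distances $r_j=|x_j-z|$ are positive and satisfy $r_{j+1}\le r_j/8$. The open balls $B(x_j,r_j/2)$ of a chain are pairwise disjoint, and a subsequence of a chain is a chain.

**Lemma 7.** There is $M(d,L)$ such that every finite set $T\subset\mathbb R^d$ of at least $M(d,L)$ points contains a chain of length $L$ whose centre lies in $T$.

*Proof.* A set of diameter $\delta$ can be covered by $b=b(d)$ sets of diameter at most $\delta/16$. Take $M(d,L)=2b^{L-1}$. By pigeonholing, there are sets $T=T_1\supset\dots\supset T_L$ with $|T_L|\ge2$ whose diameters satisfy $\delta_{j+1}\le\delta_j/16$.

Pick $z\in T_L$, and pick $x_j\in T_j$ with $|x_j-z|\ge\delta_j/2$. Then $r_{j+1}\le\delta_{j+1}\le r_j/8$. ∎

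From now on $D=\binom{\lfloor\nu\rfloor+d}{d}$. Fix $\psi\in C_c^\infty(B(0,1))$ with $0\le\psi\le1$ and $\psi(0)=1$, and write $\psi_{x,r}=\psi((\cdot-x)/r)$.

### 3.2. Proof of Proposition 5 for $\nu\notin\mathbb N$

**Step 1: chains.** For all $x$ and all $r>0$,
$$\|\psi_{x,r}v\|\lesssim\|v\|+r^{-\nu}\sup_{B(x,r)}|v|. \tag{2}$$
To see this, recall that on the unit ball the $H^\alpha$ norm is equivalent to the $L^2$ norm plus the top-order seminorm. Hence $[\psi v]\lesssim[v]+\sup_{B(0,1)}|v|$. Rescale using $[v(r\,\cdot)]=r^\nu[v]$, and add $\|\psi_{x,r}v\|_{L^2}\le\|v\|_{L^2}$.

Take a chain of length $D+1$ in $X$ with centre $z$. Let $V$ consist of the functions whose derivatives of order at most $\lfloor\nu\rfloor$ vanish at $z$. The embedding $H^\alpha\subset C^{\lfloor\nu\rfloor,\nu-\lfloor\nu\rfloor}$ and Taylor's theorem give
$$|v(y)|\lesssim|y-z|^\nu\|v\|\qquad(v\in V).$$
By (2), Lemma 6 applies with $\psi_j=\psi_{x_j,r_j/4}$. So there is a constant $A$ such that:

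> $(*)$ In every chain of length $D+1$ in $X$, some $x_j$ has an $A$-efficient cardinal function supported in $B(x_j,r_j/4)$.

**Step 2: minimal supports.** Enlarge $A$ so that it exceeds the norm of multiplication by $\psi$ on $H^\alpha$. For $x\in X$, let $\rho_x$ be the smallest number in $\{1,\frac12,\frac14,\dots\}$ such that $x$ has an $A$-efficient cardinal function $v_x$ supported in $B(x,\rho_x)$.

This number exists. Radius $1$ is admissible by the choice of $A$, and very small radii are not, because bounded subsets of $H^\alpha$ are equicontinuous.

Suppose a point $w$ lies in $M(d,D+2)$ of the balls $B(x,\rho_x)$. By Lemma 7, their centres contain a chain of length $D+2$. At most one of the disjoint balls $B(x_j,r_j/2)$ contains $w$. Discarding one point leaves a chain of length $D+1$ with
$$r_j/2\le|x_j-w|<\rho_{x_j}\quad\text{for every }j .$$
By $(*)$, some $x_j$ has an $A$-efficient cardinal function supported in $B(x_j,\rho_{x_j}/2)$. This contradicts minimality.

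The supports of the $v_x$ therefore have bounded overlap, and (1) finishes the proof. ∎

### 3.3. Proof of Proposition 5 for $\nu=k\in\mathbb N$

Here $d$ is even, so $\alpha=k+d/2$ is an integer. The Taylor estimate above now fails by a logarithm, which we absorb with logarithmic cut-offs.

**Step 1: a growth bound.** For every $z\in\mathbb R^d$ and $r_*>0$ there is a subspace $V$ of codimension at most $D$ such that
$$|v(y)|\lesssim r^k\big(1+|\log(r/r_*)|\big)^{1/2}\|v\|\qquad(v\in V,\ r=|y-z|>0). \tag{3}$$

To prove this, take $z=0$ and define $V$ by the conditions
$$\partial^\theta v(0)=0\quad(|\theta|<k),\qquad \int_{|\xi|\le1/r_*}(i\xi)^\theta\hat v(\xi)\,d\xi=0\quad(|\theta|=k).$$
For $v\in V$, Fourier inversion gives $v(y)=(2\pi)^{-d}\int\hat v\,F_{r_*}\,d\xi$, where
$$F_\rho(\xi)=e^{iy\cdot\xi}-\sum_{l<k}\frac{(iy\cdot\xi)^l}{l!}-\mathbf 1_{|\xi|\le1/\rho}\frac{(iy\cdot\xi)^k}{k!} .$$
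We have $|F_r|\lesssim\min\{(r|\xi|)^{k+1},(r|\xi|)^{k-1}\}$. The difference $F_{r_*}-F_r$ is bounded by $(r|\xi|)^k$, and vanishes unless $|\xi|$ lies between $1/r$ and $1/r_*$. Therefore
$$\int|F_{r_*}|^2|\xi|^{-2k-d}\,d\xi\lesssim r^{2k}\big(1+|\log(r/r_*)|\big).$$
Since $2k+d=2\alpha$, Cauchy–Schwarz gives (3).

**Step 2: chains.** Put $L=M(1,D+3)$. We show that there is a constant $A$ such that:

> $(**)$ In every chain of length $L$ in $X$ with centre $z$, some point has an $A$-efficient cardinal function supported in $\{y:r_L\le|y-z|\le r_1\}$.

Apply Lemma 7 on the real line to the numbers $\ell_j=\log r_j$. It gives a chain of $D+3$ of them, centred at another one, $\ell_*=\log r_*$. For these indices put $\Delta_j=|\ell_j-\ell_*|\ge\log8$.

The intervals $(\ell_j-\Delta_j/2,\ell_j+\Delta_j/2)$ are disjoint. At most two of them contain $\ell_1$ or $\ell_L$, so at least $D+1$ lie inside $[\ell_L,\ell_1]$. Keep $D+1$ such indices and define
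$$\psi_j(y)=\Psi\big(2(\log|y-z|-\ell_j)/\Delta_j\big),$$
where $\Psi\in C_c^\infty(-1,1)$ is fixed, with $0\le\Psi\le1$ and $\Psi(0)=1$. Then $\psi_j(x_l)=\delta_{jl}$ for the retained indices, and
$$|\nabla^l\psi_j(y)|\lesssim\Delta_j^{-1}|y-z|^{-l}\qquad(1\le l\le\alpha).$$

Cover $\operatorname{supp}\psi_j$ by $O(\Delta_j)$ disjoint shells $U=\{\rho\le|y-z|<2\rho\}$ that meet it. Let $V$ be as in Step 1 and let $v\in V$. By (3), $|v|\lesssim\rho^k\Delta_j^{1/2}\|v\|$ on each shell. The scaled interpolation inequality for intermediate derivatives gives, for $0\le l<\alpha$,
$$\rho^{l-\alpha}\|\nabla^lv\|_{L^2(U)}\lesssim\|\nabla^\alpha v\|_{L^2(U)}+\rho^{-\alpha}\|v\|_{L^2(U)}\lesssim\|\nabla^\alpha v\|_{L^2(U)}+\Delta_j^{1/2}\|v\| .$$
By Leibniz's rule,
$$\|\psi_jv\|^2\lesssim\|v\|^2+\Delta_j^{-2}\sum_U\big(\|\nabla^\alpha v\|_{L^2(U)}^2+\Delta_j\|v\|^2\big)\lesssim\|v\|^2 .$$
Lemma 6 now gives $(**)$.

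**Step 3: many disjoint chains.** For an annulus $\mathcal A=\{r\le|y-a|<R\}$ with $0\le r<R$, write $2\mathcal A=\{r/2\le|y-a|<2R\}$. We use the following theorem of Grigor'yan, Netrusov and Yau [11, Theorem 1.1].

> There is $c_0=c_0(d)>0$ with the following property. For every finite non-atomic Borel measure $\mu$ on $\mathbb R^d$ and every integer $p\ge1$, there are annuli $\mathcal A_1,\dots,\mathcal A_p$ such that $\mu(\mathcal A_i)\ge c_0\,\mu(\mathbb R^d)/p$ and the sets $2\mathcal A_i$ are pairwise disjoint.

Let $M$ be a large integer, fixed below, and put $p=\lfloor c_0|S|/(M+1)\rfloor$. We may assume $S\ne\emptyset$. If $p=0$, take $S'$ to be a single point, with its cardinal function of least norm.

Otherwise let $\delta$ be the least distance between points of $S$. Let $\mu$ be the sum of the uniform probability measures on the balls $B(x,\delta/100)$, $x\in S$. The theorem gives $p$ annuli, each of measure at least $M+1$.

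Fix one of them, $\mathcal A$, with centre $a$ and radii $r,R$. It meets at least $M+1$ of the small balls. At most one point of $S$ lies at distance less than $\delta/2$ from $a$. Hence there is $T\subset S$ with $|T|\ge M$ such that
$$r\le1.02\,|x-a|\quad\text{and}\quad R\ge0.98\,|x-a|>0\qquad(x\in T).$$
It follows that
$$\{y:\tfrac23|x-a|\le|y-a|\le\tfrac43|x-a|\}\subset2\mathcal A\qquad(x\in T). \tag{4}$$
Consider the shells $\{2^j\le|y-a|<2^{j+1}\}$, $j\in\mathbb Z$. There are two cases.

- If $T$ meets at least $4L$ shells, take one point from every fourth occupied shell. This gives a chain of length $L$ with centre $z=a$.
- Otherwise some shell, with index $j$, contains at least $M/(4L)$ points of $T$. Cover it by $O(1)$ sets of diameter at most $2^j/4$. If $M=M(d,\alpha)$ is large enough, one of these sets contains $M(d,L)$ points of $T$. Lemma 7 gives a chain of length $L$ with centre $z\in T$ and $r_1\le|z-a|/4$.

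In both cases (4) gives $\{r_L\le|y-z|\le r_1\}\subset2\mathcal A$. By $(**)$, some point of $S$ has an $A$-efficient cardinal function supported in $2\mathcal A$.

Doing this for each annulus produces $p\ge c_0|S|/(2M+2)$ points whose efficient cardinal functions have disjoint supports. Apply (1). ∎

## 4. Proofs of Theorems 1 and 2

By the trace theorem, $K$ is also a Sobolev kernel of order $\alpha+\frac12$ on $\Omega\times\{0\}\subset\mathbb R^{d+1}$, with the same $\nu$. We may therefore assume that $d$ is even when $\nu\in\mathbb N$.

Let $u_x$ be the kernel interpolant of the indicator of $x$ on $X$, and put $e_x=u_x/\|u_x\|_K$. Set
$$Q=\|s_X\|_K^2,\qquad \varepsilon_x=\frac{f(x)-s_{X\setminus\{x\}}(x)}{P_{X\setminus\{x\}}(x)^{1/2}} .$$
We recall the classical leave-one-out identities [12]. We have $\langle u_x,u_y\rangle_K=(K_X^{-1})_{xy}$, and the Schur complement formula gives $\|u_x\|_K^2=1/P_{X\setminus\{x\}}(x)$. Comparing values on $X$ shows that $s_X=s_{X\setminus\{x\}}+\varepsilon_xe_x$. The two summands are orthogonal because $e_x$ vanishes on $X\setminus\{x\}$. Thus
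$$\varepsilon_x=\langle s_X,e_x\rangle_K,\qquad \|s_{X\setminus\{x\}}\|_K^2=Q-\varepsilon_x^2. \tag{5}$$

Given $S\subset X$, take $S'$ and $v_x$ from Proposition 5. The function $\sum_{S'}a_xu_x$ is the minimal-norm interpolant of $\sum_{S'}a_xv_x$ on $X$. Also $\Lambda_x\le\|u_x\|_\alpha\le\|u_x\|_K/c_1$. Hence
$$\Big\|\sum_{S'}a_xu_x\Big\|_K^2\le C\sum_{S'}a_x^2\|u_x\|_K^2. \tag{6}$$
Equivalently, the map $b\mapsto\sum_{S'}b_xe_x$ from $\ell^2(S')$ to the RKHS has norm at most $\sqrt C$. So does its adjoint, and by (5)
$$\sum_{x\in S'}\varepsilon_x^2\le CQ. \tag{7}$$
Order the residuals as $\varepsilon_{(1)}^2\ge\varepsilon_{(2)}^2\ge\cdots$, and let $S$ index the $j$ largest. Since $|S'|\ge cj$, (7) gives a constant $C_1\ge1$ with
$$\varepsilon_{(j)}^2\le C_1Q/j. \tag{8}$$

**Proof of Theorem 2.** The two formulations are equivalent by the adjoint argument just given. For $\nu\notin\mathbb N$, take $S'=X$ in (6) and (7). For $\nu\in\mathbb N$, sum (8) over $j$. ∎

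**Proof of Theorem 1(a).** Put $T=1+N/t^2$. By (5), the value $f(x)$ is missed exactly when $\varepsilon_x^2>t^2(Q-\varepsilon_x^2)/N$, that is, when
$$\varepsilon_x^2>Q/T. \tag{9}$$
If $j\ge1$ values are missed, then (8) gives $Q/T<C_1Q/j$. Hence $j<C_1T$.

**Proof of (b).** Take $S\subset X$ with $|S|=p$. Choose signs $\eta_x$ maximising the RKHS norm of $f=\sum_{x\in S}\eta_xe_x$, and note that $s_X=f$.

Flipping one sign cannot increase the norm, so $Q-4\eta_x\varepsilon_x+4\le Q$. Thus $\eta_x\varepsilon_x\ge1$ for all $x\in S$. By (8),
$$Q=\sum_{x\in S}\eta_x\varepsilon_x\le\sum_{j\le p}(C_1Q/j)^{1/2}\le2(C_1Qp)^{1/2},$$
so $Q\le4C_1p$. By (9), all $p$ values are missed if $4C_1p<T$.

For $p=1$ the value is always missed, since $Q=\varepsilon_x^2=1$ and $T>1$. Taking $p=\max\{1,\min\{N+1,\lfloor T/(8C_1)\rfloor\}\}$ proves (b).

**Proof of (c).** We use the symmetry argument of conformal prediction [8]. Call an index $i$ *bad* if $f(Y_i)\notin I_t(Y_i;\{Y_j:j\ne i\})$. A repeated point is never bad, because the conditional mean interpolates.

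Part (a), applied to the set of distinct points, shows that at most $C(1+N/t^2)$ indices are bad. By exchangeability, all $N+1$ indices are bad with the same probability. That probability is therefore at most $C(1+N/t^2)/(N+1)$. ∎

**Remark.** Theorem 1 is false for general positive definite kernels. If $K_X^{-1}=\delta I+\mathbf 1\mathbf 1^\top$ and $f\equiv1$, then $\varepsilon_x^2/Q\to1$ for every $x$ as $\delta\to0$. By (9), every value is then missed for small $\delta$.

## 5. Proofs of Theorem 3 and Corollary 4

In this section $N$ is large and $h=N^{-1/d}$. Constants may depend on $f$, $K$, $\Omega$ and the quasi-uniformity constants, but not on $N$. Note that
$$\sigma_N\asymp h^{d/2}\|s_N\|_\alpha ,$$
and that $\omega$ is positive and nondecreasing.

### 5.1. Basic estimates

Fix $\tau\in(d/2,\alpha)$ and $0<\kappa<\min\{1,\tau-d/2\}$. Write $X_N=\{x_1,\dots,x_N\}$, with Voronoi cells $\Omega_i\subset\Omega$ and separation radius $q\asymp h$. Define
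$$|g|_h=\|g\|_0+h^\tau\|g\|_\tau,\qquad \|g\|_{X_N}^2=h^d\sum_ig(x_i)^2,$$
$$m_i(g)=|g(x_i)|+\sup_{x\in\Omega_i\setminus\{x_i\}}|g(x)-g(x_i)|\,\big(h/|x-x_i|\big)^\kappa .$$

Extend $g$ by Stein's extension operator, which is bounded on all the Sobolev spaces involved. Apply the scaled embedding $H^\tau\subset C^{0,\kappa}$ on balls $B(x_i,Ch)\supset\Omega_i$. These balls have bounded overlap, so
$$\|g\|_{X_N}^2\le h^d\sum_im_i(g)^2\lesssim|g|_h^2. \tag{10}$$

For $g\in H^\alpha(\Omega)$ we have
$$|g|_h\lesssim\|g\|_0+h^\alpha\|g\|_\alpha\lesssim\|g\|_{X_N}+h^\alpha\|g\|_\alpha. \tag{11}$$
The first step is the interpolation inequality between $L^2$ and $H^\alpha$, valid for every $h>0$. The second is the sampling inequality of [13, Theorem 4.1]. It states that, on a bounded Lipschitz domain, for real $\alpha>d/2$ and every finite set $X$ of sufficiently small fill distance $h_X$,
$$\|g\|_0\lesssim h_X^\alpha\|g\|_\alpha+h_X^{d/2}\|g|_X\|_{\ell^2} .$$

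Let $\Pi_Ng$ be the kernel interpolant of $g$ on $X_N$. Comparing it with the interpolant $\sum_ig(x_i)\psi_{x_i,q}$ and using (1) gives
$$h^\alpha\|\Pi_Ng\|_\alpha\lesssim\|g\|_{X_N}. \tag{12}$$

Finally, for $x\in\Omega_i$ with $\delta=|x-x_i|>0$,
$$h^\nu\,\delta/h\lesssim P_N(x)^{1/2}\lesssim h^\nu. \tag{13}$$
To see this, use $P_N(x)^{1/2}=\sup\{|g(x)|:\|g\|_K\le1,\ g|_{X_N}=0\}$. The upper bound follows from (10) and (11). For the lower bound take
$$g(y)=\psi_{x,q}(y)\,\frac{(y-x_i)\cdot(x-x_i)}{q\delta} .$$
The ball $B(x,q)$ contains no design point other than possibly $x_i$, so $g$ vanishes on $X_N$. Moreover $g(x)=\delta/q$, and $\|g\|\lesssim q^{-\nu}$ by scaling, since $\delta\lesssim q$.

**Lemma 8.** Let $W(h)=\sum_{j\ge0}2^{j\tau}\omega(2^{-j}h)$. If $W(h)<\infty$, then
$$|f-s_N|_h+h^\alpha\|s_N\|_\alpha\lesssim W(h).$$

*Proof.* Put $h_j=2^{-j}h$, and let $g_j$ attain $\omega(h_j)$ within a factor $2$. Then $g_j\to f$ in $L^2$. The first inequality in (11) gives
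$$|g_{j+1}-g_j|_h\le2^{j\tau}|g_{j+1}-g_j|_{h_j}\lesssim2^{j\tau}\omega(h_j).$$
Summing, $|f-g_0|_h\lesssim W(h)$.

Write $s_N=\Pi_Ng_0+\Pi_N(f-g_0)$. The minimal-norm property, (12) and (10) give $h^\alpha\|s_N\|_\alpha\lesssim W(h)$. Since $g_0-s_N=g_0-f$ on $X_N$, (11) and (10) then give $|g_0-s_N|_h\lesssim W(h)$. ∎

### 5.2. Proof of Theorem 3

**(a)** Choose $\tau<\gamma$. Then $(\mathrm R_\gamma)$ gives $W(h)\lesssim\omega(h)$, so
$$|f-s_N|_h+h^\alpha\|s_N\|_\alpha\lesssim\omega(h). \tag{14}$$
For the lower bound, use $s_N$ as a competitor in $\omega(Rh)$, where $1\le R\le1/h$:
$$cR^\gamma\omega(h)\le\omega(Rh)\le C\omega(h)+R^\alpha h^\alpha\|s_N\|_\alpha .$$
A large fixed $R$ gives $h^\alpha\|s_N\|_\alpha\gtrsim\omega(h)$. Hence $\sigma_N\asymp h^{-\nu}\omega(h)$, which is (a).

**(b)** If $\omega(r)\asymp r^\beta$, apply (a) with $\gamma=\beta$.

Conversely, assume $h^\alpha\|s_N\|_\alpha\asymp h^\beta$. We may take $\gamma_0\le\beta$ and $\tau<\gamma_0$. Fourier truncation of an extension of $f$ gives $\omega(r)\lesssim r^{\gamma_0}$. By Lemma 8,
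$$E_N:=|f-s_N|_h\lesssim h^{\gamma_0} .$$

Let $R\ge2$ be an integer and put $N'=R^dN$. On $X_N$ we have $s_{N'}-s_N=s_{N'}-f$. By (11) and (10),
$$E_N\le|f-s_{N'}|_h+|s_{N'}-s_N|_h\le C_2|f-s_{N'}|_h+C_Rh^\beta\le C_2R^\tau E_{N'}+C_Rh^\beta,$$
where $C_2$ does not depend on $R$. Fix $R$ with $C_2R^{\tau-\gamma_0}\le\frac12$. Iterating $n$ times gives
$$E_N\le C2^{-n}h^{\gamma_0}+2C_Rh^\beta .$$
Hence $E_N\lesssim h^\beta$, and $\omega(h)\le E_N+h^\alpha\|s_N\|_\alpha\lesssim h^\beta$. By monotonicity, $\omega(r)\lesssim r^\beta$ for all $r\le1$.

Now split the sum $W(h)$ at an index $J$. Lemma 8 yields
$$h^\beta\lesssim W(h)\lesssim2^{J\tau}\omega(h)+2^{-J(\beta-\tau)}h^\beta .$$
A large fixed $J$ gives $\omega(h)\gtrsim h^\beta$, and monotonicity extends this to all $r$.

**(c)** Choose $\tau<\gamma$ and put $m_i=m_i(f-s_N)$. By (10) and (14),
$$h^d\sum_im_i^2\lesssim\omega(h)^2 .$$
Since $f-s_N$ vanishes at $x_i$, part (a) and (13) give
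$$Z_N(x)\lesssim\frac{m_i}{\omega(h)}\Big(\frac h{|x-x_i|}\Big)^{1-\kappa}\qquad(x\in\Omega_i\setminus\{x_i\}).$$
Let $p\in\{1,2\}$ and suppose $p(1-\kappa)<d$. Integrating over the cells, and using $Nh^d=1$,
$$\int_\Omega Z_N^p\lesssim h^d\sum_i\Big(\frac{m_i}{\omega(h)}\Big)^p\lesssim1 .$$
The condition always holds for $p=1$, and it holds for $p=2$ when $d\ge2$. If $d=1$ and $\gamma>1$, choose $\tau>1$ and $\kappa>\frac12$.

**(d)** For $0<\lambda\le1$, (14) gives
$$c\lambda^\beta h^\beta\le\omega(\lambda h)\le\|f-s_N\|_0+C\lambda^\alpha h^\beta .$$
Since $\beta<\alpha$, a small fixed $\lambda$ yields $\|f-s_N\|_0\gtrsim h^\beta$. By (a) and (13), $\sigma_NP_N^{1/2}\lesssim h^\beta$ uniformly on $\Omega$. Hence $\|Z_N\|_{L^2}\gtrsim1$. ∎

### 5.3. Proof of Corollary 4

Condition $(\mathrm S_\beta)$ implies $f\in H^{\gamma_0}(\Omega)$ for every $\gamma_0<\beta$. Choose $\chi\in C_c^\infty(\operatorname{int}\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\operatorname{supp}f_0$. For $g\in H^\alpha(\Omega)$,
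$$\|f_0-\chi g\|_{L^2(\mathbb R^d)}\le\|f-g\|_0,\qquad \|\chi g\|\lesssim\|g\|_\alpha .$$
So $\omega$ is comparable to the corresponding functional of $f_0$ on $\mathbb R^d$. Minimising frequency by frequency,
$$\omega(r)^2\asymp\int\min\{1,\,r^{2\alpha}(1+|\xi|^2)^\alpha\}\,|\hat f_0(\xi)|^2\,d\xi\asymp\begin{cases}r^{2\beta},&\beta<\alpha,\\ r^{2\alpha}\log(e/r),&\beta=\alpha.\end{cases}$$
In both cases $(\mathrm R_\gamma)$ holds for every $\gamma\in(d/2,\beta)$. Theorem 3 gives all the claims except the last.

For the last claim, assume $0\in\operatorname{int}\Omega$. Let $f_0=(\eta*\eta)\,G$, where $\hat G(\xi)=(1+|\xi|^2)^{-(\beta+d/2)/2}$ and $\eta\ne0$ is real, even, smooth and of sufficiently small support. Then $\hat f_0$ is the convolution of $\hat G$ with a nonzero nonnegative Schwartz function. Hence $\hat f_0\asymp\hat G$, and $(\mathrm S_\beta)$ holds.

Let $\phi\ne0$ have an even, smooth, nonnegative Fourier transform supported in $\{1\le|\xi|\le2\}$. Put $\phi_r=r^{-d}\phi(\cdot/r)$. For $r\le1$,
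$$\int f_0\phi_r\asymp r^{\beta-d/2},\qquad \|\phi_r\|_{L^1}\asymp1,\qquad \|\phi_r\|_{H^{-\alpha}}\asymp r^\nu .$$
Write $f_0=\chi(f-s_N)+\chi s_N$ and use (14) to obtain
$$r^{\beta-d/2}\lesssim\|f-s_N\|_{L^\infty(\Omega)}+r^\nu h^{\beta-\alpha} .$$
Take $r=\lambda h$ with $\lambda$ small and fixed. Since $\nu>\beta-d/2$, this gives $\|f-s_N\|_{L^\infty}\gtrsim h^{\beta-d/2}$. As $\sigma_NP_N^{1/2}\lesssim h^\beta$, we conclude that $\sup_xZ_N(x)\gtrsim h^{-d/2}=N^{1/2}$. ∎
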